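# A short proof of Borisov's theorem on Berglund–Hübsch mirror symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov attached an $N=2$ vertex algebra to a Berglund–Hübsch pair $(W,G)$. He proved that it is of $\sigma$-model type and that its chiral rings are the state spaces of both $(W,G)$ and the dual pair. We give a short, self-contained proof. Two contracting homotopies reduce the defining complex to a subcomplex on which the relevant Hamiltonian is a sum of nonnegative terms. Positivity, finite-dimensionality and both chiral rings are read off from this sum.

## 1. Introduction

**Known results.** Berglund and Hübsch [BH] proposed that transposing the exponent matrix of a potential gives its mirror. Krawitz [Kr] defined the dual group and proved the duality of bigraded state spaces, using the classification in [KS]. Borisov [B3, Theorem 6.2.1] proved the stronger theorem described in the abstract.

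Later, Aldi and Peruničić [AP] gave a chain-level proof of the duality of state spaces, which does not treat the vertex algebra. Zhu [Z] computed the elliptic genus of the vertex algebra, using Borisov's theorem as an input.

The only proof of the full theorem that I know is Borisov's. It has four parts:

1. a Key Lemma, completed by an argument from [B1, §8] and applied to both potentials;
2. positivity and finiteness results for "strongly nondegenerate" coefficients, imported from [B2, Propositions 6.3, 6.5 and 7.3];
3. a spectral sequence computation of the cohomology of four auxiliary complexes;
4. spectral flow and a dimension count, needed for two of those four complexes.

**What is new.** The proof below keeps the homotopy from part 1, which it reproves. It replaces the rest with two observations.

* The defining complex is quasi-isomorphic to the joint kernel of $d$ screening operators over *any* translate of a unit box (Proposition 3). One translate is adapted to the $A$ ring and another to the $B$ ring. Hence both rings are computed from $W$ alone, without spectral flow.
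* On this kernel the Hamiltonian is an explicit sum of nonnegative terms (identity (6)). No description of the kernel by generators is needed.

Beyond the definitions, we use only the commutator formula for vertex algebras, the Nullstellensatz, and exactness of the Koszul complex of a regular sequence. The proof also gives more than [B3, Theorem 6.2.1]. Invertibility of $W$ is used only to transpose it, and the Calabi–Yau condition only to make eigenvalues integral.

**Credit.** The homotopy $R_j$ below is Borisov's [B3, §5.2]. The homotopy $U_j$ is the familiar $\eta$–$\xi$ device of [FMS]. The untranslated box appears in [B1, Proposition 9.3] and [Z], and related resolutions appear in [FS] and [GM]. The diagram chase in Proposition 3 is a standard one for double complexes with exact rows and columns; compare [EEI].

## 2. Definitions and statement

### Potentials and lattices

Let $W=\sum_i f_ix^{u_i}\in\mathbb C[x_1,\dots,x_d]$, with distinct exponents $u_i$ and all $f_i\ne0$. We assume that $W$ is *nondegenerate*: it is homogeneous of degree $1$ for some rational weights $q_j>0$, and $dW$ has no zero outside the origin. Let $G$ be a finite group of diagonal matrices preserving $W$. Put
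$$N=\{n\in\mathbb Q^d:\exp(2\pi \mathrm i\,n)\in G\}\supseteq\mathbb Z^d .$$
The dual lattice $M$ lies in a second copy of $\mathbb Z^d$. It consists of the exponents of the $G$-invariant Laurent monomials, so $u_i\in M$.

Let $v_j\in N$ and $w_j\in M_{\mathbb Q}$ be the standard dual bases. Put $\mathbf 1=\sum w_j$ and $q=\sum q_jv_j$; these are Borisov's $\deg$ and $\deg^\vee$. Write $|n|=\mathbf 1\cdot n$. The *Calabi–Yau case*, which is the setting of [B3], is the case $\mathbf 1\in M$, $q\in N$.

We call $(W,G)$ a *Berglund–Hübsch pair* if the matrix $a_{ij}=u_i\cdot v_j$ is square and invertible and, as in [B3, §2.2], the transpose
$$W^\vee=\sum_j g_j\prod_i y_i^{a_{ij}}\qquad(g_j\neq0)$$
is also nondegenerate. Rescaling the variables shows that nondegeneracy then does not depend on the nonzero coefficients $f_i,g_j$. Krawitz's dual group is
$$G^\vee=\Big\{\exp(2\pi\mathrm i\,r): r\in\mathbb Q^d,\ \sum_i r_iu_i\in M\Big\}.$$

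### State spaces

Suppose that $h\in[0,1)^d$ and that $\exp(2\pi\mathrm i\,h)$ preserves $W$. Its fixed subspace has coordinates $x_j$ with $h_j=0$. Let $d_h$ be the dimension of this subspace, $\Omega_h^\bullet$ its polynomial differential forms, and $W_h$ the restriction of $W$ to it. Put
$$\mathcal L_h=\Omega_h^{d_h}\big/\,dW_h\wedge\Omega_h^{d_h-1}.$$
This is the Milnor ring of $W_h$, shifted by the product of the fixed variables. It equals $\mathbb C$ if $d_h=0$. Define
$$A(W,G)=\bigoplus_{h\in(N+q)\cap[0,1)^d}\mathcal L_h^{G},\qquad B(W,G)=\bigoplus_{h\in N\cap[0,1)^d}\mathcal L_h^{\det},$$
where $\mathcal L_h^{\det}$ is the part on which $G$ acts as it does on $x_1\cdots x_d$. Give $x_j$ and $dx_j$ weight $q_j$. A class of weight $p$ in $\mathcal L_h$ is graded as follows.

| | bidegree | parity |
|---|---|---|
| in $A(W,G)$ | $(p+\lvert h\rvert-\lvert q\rvert,\ \ d_h-p+\lvert h\rvert-\lvert q\rvert)$ | $d_h$ |
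| in $B(W,G)$ | $(p+\lvert h\rvert-\lvert q\rvert,\ \ d-d_h+p-\lvert h\rvert-\lvert q\rvert)$ | $d-d_h$ |

In the Calabi–Yau case both sums run over $G$, and $\mathcal L_h^{\det}=\mathcal L_h^G$. These are then the $A$ and $B$ rings of $(W,G)$ in the sense of [B3, §3.3].

### The vertex algebra

Give $\Gamma=M\oplus N$ the even form $(m+n,m'+n')=m\cdot n'+m'\cdot n$. Let
$$F=\bigoplus_{\lambda\in\Gamma}Pe^\lambda$$
be the lattice vertex algebra of $\Gamma$ tensored with free fermions [Kac]. We call $\lambda$ the *momentum*. Here $P$ is the free supercommutative algebra on even variables $b^a_{-r}$ $(r=1,2,\dots)$ and odd variables $\psi^a_{-r}$ $(r=\frac12,\frac32,\dots)$, linear in $a\in\Gamma_{\mathbb C}$. All brackets are supercommutators, and
$$[b^a_r,b^c_s]=r(a,c)\delta_{r+s,0},\qquad[\psi^a_r,\psi^c_s]=(a,c)\delta_{r+s,0},\qquad\psi^a(z)=\sum_r\psi^a_rz^{-r-1/2}.$$
On $Pe^\lambda$, the field of $e^a$ is
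$$e^a(z)=\epsilon(a,\lambda)\,z^{(a,\lambda)}\,e^a\exp\Big(\sum_{r>0}b^a_{-r}\frac{z^r}{r}\Big)\exp\Big(-\sum_{r>0}b^a_r\frac{z^{-r}}{r}\Big),$$
where $\epsilon(m+n,m'+n')=(-1)^{m\cdot n'}$.

Write $\psi^a=\psi^a_{-1/2}$ and $\iota_a=\psi^a_{1/2}$. The $\psi^a$ generate an exterior algebra $\Lambda\Gamma_{\mathbb C}\subset P$, on which $\iota_a$ acts by contraction.

The $N=2$ structure on $F$ is generated by the supercurrents
$$\tau^+=\sum_jb^{v_j}_{-1}\psi^{w_j}-\psi^{\mathbf 1}_{-3/2},\qquad\tau^-=\sum_jb^{w_j}_{-1}\psi^{v_j}-\psi^{q}_{-3/2}.$$
Its Hamiltonians $H_A=L_0-\frac12J_0$ and $H_B=L_0+\frac12J_0$ act on $Pe^{m+n}$ by
$$H_A=m\cdot(n+q)+\nu_A,\qquad H_B=(m+\mathbf 1)\cdot n+\nu_B.\tag{1}$$
Here $\nu_A$ and $\nu_B$ are gradings of $P$. The variable $b^a_{-r}$ has $(\nu_A,\nu_B)=(r,r)$. The variable $\psi^a_{-r}$ has $(r-\frac12,r+\frac12)$ for $a\in M_{\mathbb C}$, and $(r+\frac12,r-\frac12)$ for $a\in N_{\mathbb C}$.

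Each of these gradings takes values in $\mathbb Z_{\ge0}$ and has finite-dimensional pieces. The piece $\nu_A=0$ is $\Lambda M_{\mathbb C}$, and the piece $\nu_B=0$ is $\Lambda N_{\mathbb C}$. For $H=H_A$ or $H_B$, a mode $y_{(r)}$ of an eigenvector $y$ changes $H$ by $H(y)-r-1$.

For $a\in M\cup N$, let $Q_a=(\psi^ae^a)_{(0)}=\operatorname{Res}_z\psi^a(z)e^a(z)$. Fix nonzero numbers $g_1,\dots,g_d$ and put
$$S=\sum_if_iQ_{u_i},\qquad T_j=Q_{v_j},\qquad D=S+\sum_jg_jT_j.$$
Borisov's vertex algebra $V=V_{f,g}$ is the cohomology of $(F,D)$. We check in §3 that $D^2=0$ and that the $N=2$ structure descends to $V$. We bigrade $V$ by $(\kappa,2L_0)$, where $\kappa=m\cdot q+|n|$ is the cohomological degree.

The algebra $V$ is *of $\sigma$-model type* if $H_A$ and $H_B$ have eigenvalues in $\mathbb Z_{\ge0}$ and the eigenspaces of $L_0=\frac12(H_A+H_B)$ are finite-dimensional. Its *$A$ ring* is $\ker H_A$ and its *$B$ ring* is $\ker H_B$. Once $H\ge0$, we have $y_{(r)}y'=0$ for $y,y'\in\ker H$ and $r\ge0$. Thus $\ker H$ is a supercommutative ring under $y_{(-1)}y'$ [LVW].

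**Theorem 1.** *Let $W$ be nondegenerate, let $G$ be a finite diagonal group preserving $W$, and let all $g_j\neq0$.*

**(a)** *On $V$, the operators $H_A$ and $H_B$ have nonnegative eigenvalues, and the eigenspaces of $L_0$ are finite-dimensional. In the Calabi–Yau case, $V$ is of $\sigma$-model type.*

**(b)** *There are explicit isomorphisms of bigraded superspaces*
$$\ker H_A\cong A(W,G),\qquad\ker H_B\cong B(W,G).$$

**(c)** *If $(W,G)$ is a Berglund–Hübsch pair, then also*
$$\ker H_A\cong B(W^\vee,G^\vee),\qquad\ker H_B\cong A(W^\vee,G^\vee).$$
*When the state spaces carry the products supplied by* (b), *the resulting maps $A(W,G)\cong B(W^\vee,G^\vee)$ and $B(W,G)\cong A(W^\vee,G^\vee)$ are ring isomorphisms.*

For Calabi–Yau Berglund–Hübsch pairs this is [B3, Theorem 6.2.1], for all nonzero coefficients and in particular for $f_i=g_j=1$. As in [B3], the state spaces get their products from $V$. Comparing these with independently defined products is a separate problem, posed in [B3, §8], which we do not address.

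## 3. Two homotopies

We use the commutator formula [Kac, §4.6] in the form
$$[Q_a,y_{(r)}]=(Q_ay)_{(r)}.\tag{2}$$
For $\omega\in\Lambda\Gamma_{\mathbb C}$, the definitions give
$$\psi^a(z)\omega=z^{-1}\iota_a\omega+\psi^a\omega+O(z),\qquad e^a(z)e^\lambda=\epsilon(a,\lambda)z^{(a,\lambda)}\big(e^{\lambda+a}+O(z)\big).$$
Taking the residue of the product, we obtain, for $a\in M\cup N$,
$$Q_a(\omega e^\lambda)=\begin{cases}0&\text{if }(a,\lambda)>0,\\ (\iota_a\omega)\,e^{\lambda+a}&\text{if }(a,\lambda)=0,\\ \pm\,\psi^a\omega\, e^{\lambda+a}&\text{if }(a,\lambda)=-1\text{ and }\iota_a\omega=0.\end{cases}\tag{3}$$
The sign is $+$ for $a\in N$ and $-$ for $a\in M$.

**The algebra $V$ is well defined.** Let $a,c$ be among the $u_i$ and $v_j$. Then $(a,c)\ge0$, so (3) gives $Q_a(\psi^ce^c)=0$. By (2), $[Q_a,Q_c]=0$. In particular $D^2=0$.

Expanding the fields one order further gives, for $u\in M$,
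$$Q_u\tau^+=-\psi^u\psi^ue^u=0,\qquad Q_u\tau^-=(1-u\cdot q)\,b^u_{-1}e^u.$$
Symmetrically, $Q_v\tau^-=0$ and $Q_v\tau^+=(1-|v|)\,b^v_{-1}e^v$ for $v\in N$. Since $u_i\cdot q=|v_j|=1$, formula (2) shows that $S$ and the $T_j$ supercommute with the $N=2$ algebra.

**Lemma 2.** *For each $j$ there are odd operators $U_j$ and $R_j$ on $F$ with the following properties.*

1. *$[T_k,U_j]=\delta_{kj}$. The operator $U_j$ shifts momentum by $-v_j$ and preserves $H_A$ and $H_B$.*
2. *$[S,R_j]=1$, and $[T_k,R_j]=0$ for $k\ne j$. The operator $R_j$ preserves the $N$-component of momentum.*

*Proof.* Let $\xi=\psi^{w_j}e^{-v_j}$. By (3), $T_k\xi=\delta_{kj}|0\rangle$. By (1), $H_A\xi=H_B\xi=0$. So $U_j=\xi_{(-1)}$ works, by (2).

By the Nullstellensatz, $x_j^s=\sum_l\phi_l\,\partial_lW$ for some $s$ and some polynomials $\phi_l$. Expand $x_j^{-s}x_l^{-1}\phi_l=\sum_mc_{l,m}x^m$. Then
$$1=\sum_{l,m}c_{l,m}\,x^m\,x_l\partial_lW=\sum_{l,m,i}c_{l,m}f_i\,(u_i\cdot v_l)\,x^{m+u_i}.\tag{4}$$
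Since $u_i\in M$, this identity remains true after we discard all terms with $m\notin M$. Having done so, put
$$\rho=\sum_{l,m}c_{l,m}\,\psi^{v_l}e^m.$$
By (3) and (4), $S\rho=|0\rangle$.

Let $k\ne j$. In each term of $\rho$, either $m_k\ge0$, or $m_k=-1$ and $l=k$. Since $\iota_{v_k}\psi^{v_l}=0$ and $\psi^{v_k}\psi^{v_k}=0$, formula (3) gives $T_k\rho=0$. So $R_j=\rho_{(-1)}$ works. ∎

## 4. Reduction to a box

Fix any $c\in\mathbb Q^d$. For a momentum $m+n$, write $h=n+c$. Let
$$Z=\Big\{y\in\bigoplus_{h\in[0,1)^d}Pe^{m+n}\ :\ T_1y=\dots=T_dy=0\Big\}.$$

**Proposition 3.** *The inclusion $(Z,S)\hookrightarrow(F,D)$ is a quasi-isomorphism.*

*Proof.* Let $C^j$ be the space of vectors that are killed by $T_1,\dots,T_j$ and involve only momenta with $h_1,\dots,h_j\in[0,1)$. Each $C^j$ is graded by momentum. The operators $S,T_1,\dots,T_d$ anticommute, so they preserve $C^j$. Thus
$$F=C^0\supseteq C^1\supseteq\dots\supseteq C^d=Z$$
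is a chain of subcomplexes. It suffices to show that each $C^{j-1}/C^j$ is acyclic.

Grade $C^{j-1}$ by $\lfloor h_j\rfloor$, and write $D=D'+g_jT_j$. Then $D'$ has degree $0$, $T_j$ has degree $1$, and $C^j$ is the kernel of $T_j$ in degree $0$. By Lemma 2, the operators $R_j$ and $U_j$ preserve $C^{j-1}$, have degrees $0$ and $-1$, and satisfy
$$[D',R_j]=1,\qquad[T_j,U_j]=1.$$

Let $y\in C^{j-1}$ satisfy $Dy\in C^j$, so that $Dy$ has degree $0$. The vector $y$ is a finite sum of homogeneous components $y_t$. We move it into $C^j$ by subtracting coboundaries.

Suppose the lowest component $y_t$ has $t<0$. Then $D'y_t=0$, so $y_t=D'R_jy_t$. Subtracting $DR_jy_t$ removes $y_t$ and otherwise changes only $y_{t+1}$. After finitely many steps, $y$ has no component of negative degree.

Suppose the highest component $y_t$ has $t>0$. Then $T_jy_t=0$, so $y_t=T_jU_jy_t$. Subtracting $g_j^{-1}DU_jy_t$ removes $y_t$ and otherwise changes only $y_{t-1}$. After finitely many steps, $y$ has degree $0$.

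Now $g_jT_jy$ is the degree $1$ component of $Dy$, so it vanishes. Hence $y\in C^j$. ∎

## 5. Positivity and finiteness: proof of (a)

We treat two cases at once.

| case | $H$ | $\nu$ | $\mu$ | $h$ |
|---|---|---|---|---|
| A | $H_A$ | $\nu_A$ | $m$ | $n+q$ |
| B | $H_B$ | $\nu_B$ | $m+\mathbf 1$ | $n$ |

In both cases $\mu\in\mathbb Z^d$, and (1) reads
$$H=\mu\cdot h+\nu.\tag{5}$$
Let $Z$ be the complex of §4 for this choice of $h$. By Proposition 3, each joint eigenspace of $H_A,H_B$ in $V$ is a subquotient of the corresponding eigenspace in $Z$.

Let $y\in Z\cap Pe^{m+n}$ be a nonzero joint eigenvector. Put
$$I=\{j:\mu_j<0\},\qquad y'=\Big(\prod_{j\in I}U_j\Big)y.$$
Every $T_j$ kills $y$, so Lemma 2 gives $\big(\prod_{j\in I}T_j\big)y'=\pm y$. Hence $y'\ne0$. The vector $y'$ has the same eigenvalues and the same $\mu$ as $y$, but $h_j$ is replaced by $h_j-1$ for $j\in I$. Applying (5) to $y'$ gives
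$$\boxed{\,H(y)=\sum_{\mu_j>0}\mu_jh_j+\sum_{\mu_j<0}(-\mu_j)(1-h_j)+\nu(y').\,}\tag{6}$$
Every term is nonnegative, because $0\le h_j<1$. So $H\ge0$ on $Z$, and therefore on $V$. This holds in both cases, so $H_A\ge0$ and $H_B\ge0$ on $V$.

Now fix the eigenvalues of $H_A$ and $H_B$. We claim that only finitely many momenta of $y$ are possible. There are only $|G|$ possible values of $n$. By (6), each $\mu_j$ is bounded below, and so is each $m_j$. Also by (6), the $P$-factor of $y'$ lies in the finite-dimensional space where $\nu\le H(y)$. On that space $\nu_B-\nu_A$ is bounded. Subtracting the two formulas in (1) gives
$$H_B(y)-H_A(y)=|n|-\#I-m\cdot q+(\nu_B-\nu_A)(y'),$$
so $m\cdot q$ is bounded. Since all $q_j>0$, only finitely many $m$ occur. This proves the claim.

For a fixed momentum, the eigenspaces of $H$ are finite-dimensional by (5). So the joint eigenspaces of $H_A,H_B$ are finite-dimensional in $Z$, and therefore in $V$.

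Finally, choose an integer $s\ge1$ with $sq\in N$ and $s\mathbf 1\in M$. By (1) and positivity, the eigenvalues of $H_A$ and $H_B$ on $V$ lie in $\frac1s\mathbb Z_{\ge0}$. Each eigenspace of $L_0=\frac12(H_A+H_B)$ is therefore a finite sum of joint eigenspaces. In the Calabi–Yau case we may take $s=1$. This proves (a). ∎

## 6. The chiral rings: proof of (b)

We keep the notation of §5. By Proposition 3, the kernel of $H$ on $V$ is the cohomology of $(Z\cap\ker H,\,S)$. We show that this complex is a sum of Koszul complexes.

**The vectors.** If $H(y)=0$, every term of (6) vanishes. Thus
$$\mu_j\ge0\ \text{ for all }j,\qquad\mu_j=0\ \text{ whenever }h_j>0.\tag{7}$$
In particular $y'=y$, so $\nu(y)=0$. Hence $y=\omega e^{m+n}$, with $\omega\in\Lambda M_{\mathbb C}$ in case A and $\omega\in\Lambda N_{\mathbb C}$ in case B. Conversely, every such vector satisfying (7) has $H=0$ by (5).

**The operators.** The number $u_i\cdot h$ is a nonnegative integer. It is zero exactly when $x^{u_i}$ is a monomial of $W_h$. The pairings of $v_j$ and $u_i$ with $m+n$ are $\mu_j$ and $u_i\cdot h-1$ in case A. They are $\mu_j-1$ and $u_i\cdot h$ in case B.

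So (3) shows, in both cases, that $T_j$ kills $\omega e^{m+n}$ unless $\mu_j=0$, and that $Q_{u_i}$ kills it unless $u_i\cdot h=0$. When these equalities hold, the operators shift the momentum and act on $\omega$ as follows.

| case | $T_j$, when $\mu_j=0$ | $Q_{u_i}$, when $u_i\cdot h=0$ |
|---|---|---|
| A | $\iota_{v_j}$ | $-\psi^{u_i}$ |
| B | $\psi^{v_j}$ | $\iota_{u_i}$ |

In case B, identify $\Lambda N_{\mathbb C}$ with $\Lambda M_{\mathbb C}$ by
$$\psi^{v_{j_1}}\cdots\psi^{v_{j_r}}\longmapsto\iota_{v_{j_1}}\cdots\iota_{v_{j_r}}(\psi^{w_1}\cdots\psi^{w_d}).$$
This turns $\psi^{v_j}$ into $\iota_{v_j}$ and $\iota_{u_i}$ into $\psi^{u_i}$. The two rows of the table then agree, up to the overall sign of $S$.

**Differential forms.** Write $dx_j/x_j$ for $\psi^{w_j}$, and send $\omega e^{m+n}$ to the form $x^\mu\omega$ in the sector $h$. The equations $T_jy=0$ say that $dx_j/x_j$ occurs only when $\mu_j>0$. Together with (7), this says exactly that $x^\mu\omega\in\Omega_h^\bullet$.

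The condition $m\in M$ says that the form is $G$-invariant in case A, and transforms like $x_1\cdots x_d$ in case B. Since $x^{u_i}\psi^{u_i}=d(x^{u_i})$, the operator $S$ becomes $\mp\,dW_h\wedge$. So $Z\cap\ker H$ is isomorphic to
$$\bigoplus_{h\in(N+q)\cap[0,1)^d}(\Omega_h^\bullet,\,-dW_h\wedge)^G\qquad\text{or}\qquad\bigoplus_{h\in N\cap[0,1)^d}(\Omega_h^\bullet,\,dW_h\wedge)^{\det}$$
in case A or B respectively.

**Cohomology.** At a point fixed by $\exp(2\pi\mathrm i\,h)$, the covector $dW$ is invariant under that element. So $\partial_jW$ vanishes there whenever $h_j>0$. A critical point of $W_h$ is therefore a critical point of $W$, and can only be the origin.

Hence the partial derivatives of $W_h$ form a regular sequence or generate the unit ideal. In either case their Koszul complex $(\Omega_h^\bullet,dW_h\wedge)$ is exact below the top degree, and its top cohomology is $\mathcal L_h$. Taking an isotypic part for the finite group $G$ is exact. Thus $\ker H_A\cong A(W,G)$ and $\ker H_B\cong B(W,G)$.

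**Gradings.** The form $x^\mu\bigwedge_{h_j=0}dx_j/x_j$ has weight $p=\mu\cdot q$. It corresponds to the cocycle
$$\Big(\prod_{h_j=0}\psi^{w_j}\Big)e^{\mu+(h-q)}\quad\text{in case A},\qquad\pm\Big(\prod_{h_j>0}\psi^{v_j}\Big)e^{(\mu-\mathbf 1)+h}\quad\text{in case B}.$$
These have parities $d_h$ and $d-d_h$, and both have $\kappa=p+|h|-|q|$. Using (1) and $\mu\cdot h=0$, we find
$$2L_0=H_B=d_h-p+|h|-|q|\quad\text{in case A},$$
$$2L_0=H_A=d-d_h+p-|h|-|q|\quad\text{in case B}.$$
These are the gradings of §2. This proves (b). ∎

## 7. Transposition: proof of (c)

Let $(W,G)$ be a Berglund–Hübsch pair. Take $u_1,\dots,u_d$ as the standard basis of $M_{\mathbb Q}$, and use the dual basis in $N_{\mathbb Q}$. By the definition of $G^\vee$, the construction of §2 applied to $(W^\vee,G^\vee)$ gives $M$ in the role of $N$, and hence $N$ in the role of $M$.

In these coordinates $v_j=(a_{ij})_i$, so the $v_j$ are the exponents of $W^\vee$. The vectors $\mathbf 1$ and $q$ are characterized by $\mathbf 1\cdot v_j=1$ and $u_i\cdot q=1$, so they exchange roles. Thus transposition simply exchanges
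$$(M,\,u_i,\,f_i,\,\mathbf 1)\longleftrightarrow(N,\,v_j,\,g_j,\,q).$$

The lattice $\Gamma$ is unchanged, and the cocycle $(-1)^{m\cdot n'}$ is replaced by $(-1)^{m'\cdot n}$. Their ratio is the coboundary of the function $m+n\mapsto(-1)^{m\cdot n}$. So multiplying $Pe^{m+n}$ by $(-1)^{m\cdot n}$ is an isomorphism between the two vertex algebras $F$.

This isomorphism fixes $\psi^{u_i}e^{u_i}$ and $\psi^{v_j}e^{v_j}$, so it intertwines the differentials. It carries $\tau^\pm$ for $(W,G)$ to $\tau^\mp$ for $(W^\vee,G^\vee)$. It therefore induces an isomorphism of vertex algebras
$$V(W,G)\cong V(W^\vee,G^\vee)$$
that preserves $\kappa$ and $L_0$ and exchanges $H_A$ with $H_B$. In particular it exchanges the two chiral rings, as rings. Applying (b) to $(W^\vee,G^\vee)$ proves (c). ∎
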